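\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\bj}{\mathbf j}
\newcommand{\sz}[1]{\langle #1\rangle}

\begin{document}

\title{Adaptive estimation of structured densities\\ based on mixtures of Gammas and of normals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bayesian density estimation in dimension $d$ with Dirichlet process mixtures of normal or Gamma densities in which each component has its own scale. We show that these priors escape the curse of dimensionality when the true density factorizes. If it is a product of $\beta$-smooth factors, each involving at most $r$ variables, the posterior concentrates at the minimax rate $n^{-\beta/(2\beta+r)}$ up to a power of $\log n$, although the prior contains no information on the factorization, on $r$ or on $\beta$. Some variables may be hidden, and the density may be unbounded or have polynomial tails. With the normal kernel the factors may depend on unknown linear combinations of the variables.

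The conjugate normal-inverse-Wishart prior also attains a rate whose exponent is free of $d$. In contrast, Dirichlet process mixtures with a common scale cannot improve on the exponent $\beta/(2\beta+d)$, even for independent coordinates. For normal mixtures the minimax exponent persists in growing dimension with $o(\log n)$ factors, and consistency can fail with a multiple of $\log n$ factors.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context: posterior concentration rates and the curse of dimensionality}

Dirichlet process mixtures \cite{Lo,EW} are the standard Bayesian density estimators, and their behaviour is well understood when the true density is only assumed to be smooth. Adaptive, nearly minimax posterior concentration rates were obtained in \cite{R10} for mixtures of Betas and in \cite{KRV,STG} for mixtures of normals. Bochkina and Rousseau \cite{BR} obtained them for mixtures of Gammas, allowing for a pole at $0$ and for polynomial tails. In these papers all components share one scale parameter. Practitioners usually give each component its own covariance matrix. For that model, with an inverse Wishart base measure, Canale and De Blasi \cite{CD} obtained the slower rate $n^{-\beta/(2\beta+d+2)}$; see \cite{NR} for the related regression problem.

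Even the optimal rate $n^{-\beta/(2\beta+d)}$ is of little use unless $d$ is small. Mixtures are known to benefit from anisotropic smoothness \cite{STG} and from concentration near a manifold \cite{BRR}. Neither helps for a density which has full support and is equally rough in all directions. The usual way to simplify such a density is to assume that it factorizes,
\begin{equation}\label{fact}
f_0(x)=\prod_{m=1}^M\psi_m(A_mx),\qquad A_m\in\R^{r\times d},
\end{equation}
with $r$ much smaller than $d$. This covers Markov random fields, Bayesian networks, independent component analysis and projection pursuit. Estimators designed to search for such structure are studied in \cite{ST,Lep,BB,VTA}, and a neural network estimator in \cite{BS}. Recently Kwon et al.\ \cite{KKOC} and Fan, Gu and Li \cite{FGL} proved that diffusion models attain the minimax rate $n^{-\beta/(2\beta+r)}$, up to logarithms, without knowing the factorization. There the $A_m$ select coordinates, $f_0$ is supported on a cube and bounded above and below, and the size of the network is tuned to $\beta$ and $r$. We know of no result of this kind for mixtures.

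In this paper we show that an ordinary Dirichlet process mixture finds and exploits the structure \eqref{fact} by itself, provided each component has its own scale. Under tail conditions on the base measure, one fixed prior attains the rate $n^{-\beta/(2\beta+r)}$, up to logarithms, for all $\beta$, $r$, $M$ and $A_1,\dots,A_M$. The result extends to hidden variables, poles, heavy tails and dominating mixed smoothness. We also prove that a common scale destroys this property. Thus the mixtures for which the classical theory gives the best rates are polynomially worse on factorized densities than the ones used in practice.

The reason is the following. A positive $\beta$-smooth function of one variable is \emph{exactly} a sum over levels $j\ge0$ of \emph{positive} normal mixtures, where level $j$ has bandwidth of order $2^{-j}$ and height of order $2^{-j\beta}$. Products of normal kernels are normal kernels. In a product of two such functions, the term $(j,j')$ is therefore a positive mixture which needs about $2^{j+j'}$ components and has height $2^{-(j+j')\beta}$. Keeping only $j+j'\le J$ gives the one-dimensional balance between error and complexity. The components that remain are thin in some directions and wide in the others, and these directions vary from one component to another.

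Several ingredients have antecedents. The truncation is the hyperbolic cross of approximation theory \cite{DTU}. Each level uses the iterated bias correction of \cite{R10,KRV}. Positive multilevel series for H\"older functions were constructed with Bernstein polynomials in \cite{HNP}, and closure of normal mixtures under products underlies nonparametric belief propagation \cite{SIFW}. Multiscale approximation by normal kernels with signed weights is studied in \cite{HR,EHR,NR}. Moment matching comes from \cite{GV01,WY}, and our sieve is a variant of the one in \cite{STG}.

The plan of the paper is as follows. Section~\ref{sec:main} describes the priors and the functional classes, and states the concentration rates and the approximation result behind them. The theorems are proved in Section~\ref{sec:proofs}. The approximation result is proved in Appendix~\ref{app:A}, technical lemmas are collected in Appendix~\ref{app:B}, and the examples are verified in Appendix~\ref{app:C}.

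\subsection{Setup and Notation}

We observe a sample $X^n=(X_1,\dots,X_n)$ from a density $f_0$ on $\R^d$ or on $(0,\infty)^d$. The posterior distribution is $\Pi(\cdot\mid X^n)$, and $D_H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. We say that the posterior \emph{concentrates at rate $\varepsilon_n$} over a class $\cQ$ if
\[
\sup_{f_0\in\cQ}E_{f_0}\,\Pi\big(D_H(f,f_0)>\varepsilon_n\mid X^n\big)\longrightarrow0 .
\]
Since $\|f-g\|_1\le2D_H(f,g)$, this implies concentration in $L_1$.

We write $\phi$ for the standard normal density in any dimension and $\phi_\sigma$ for the $N(0,\sigma^2)$ density on $\R$. The norm $|\cdot|$ is Euclidean, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_{C^\beta}$ is the usual H\"older norm, involving $\lceil\beta\rceil-1$ derivatives. A \emph{positive combination} is a finite linear combination with nonnegative coefficients. The constant $C$ may change from line to line, and $\N=\{0,1,\dots\}$.

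\section{Main results}\label{sec:main}

\subsection{Prior model: mixtures with component-specific scales}

The prior is
\begin{equation}\label{prior}
f_P(x)=\int g_\theta(x)\,dP(\theta),\qquad P\sim DP(\alpha G),
\end{equation}
with a fixed mass $\alpha>0$ and one of the following kernels. In each case $\sz\theta$ measures the size of the parameter.
\begin{itemize}
\item \textbf{Normal kernel}: $g_\theta$ is the $N(\mu,\Lambda^{-1})$ density on $\R^d$, $\theta=(\mu,\Lambda)$, and $\sz\theta=\max(e,|\mu|,\|\Lambda\|,\|\Lambda^{-1}\|)$.
\item \textbf{Gamma kernel}: $g_\theta(x)=\prod_{i=1}^d\lambda_i^{z_i}x_i^{z_i-1}e^{-\lambda_ix_i}/\Gamma(z_i)$ on $(0,\infty)^d$, $\theta=(z_i,\lambda_i)_{i\le d}$, and $\sz\theta=\max_i\max(e,z_i^{\pm1},\lambda_i^{\pm1})$.
\end{itemize}
The parameter ranges over an open subset of a Euclidean space of dimension at most $2d^2$, matrices being given the Frobenius norm. The base measure $G$ has a Lebesgue density $G'$ and satisfies, for some $B\ge d$,
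\begin{equation}\label{moment}
\int\sz\theta^{1/B}\,dG(\theta)\le e^B .
\end{equation}
We consider two lower bounds on $G'$.

\medskip
\noindent\textbf{Condition (G)}: \eqref{moment} holds and $G'(\theta)\ge\exp(-B\log^2\sz\theta)$.

\medskip
\noindent\textbf{Condition (W)}: the kernel is normal, \eqref{moment} holds and
\[
G'(\theta)\ge\exp\{-B\log\sz\theta-B(1+|\mu|^2)(1+\|\Lambda\|)\}.
\]

For the Gamma kernel, (G) holds when the shapes and rates are independent and log-normal. For the normal kernel, give $\mu$ independent Cauchy coordinates and let $\Lambda$ be a standard Wishart matrix with $d+1$ degrees of freedom divided by an independent exponential variable. Then $\Lambda$ has density proportional to $(1+\operatorname{tr}\Lambda/2)^{-1-d(d+1)/2}$, and (G) holds with $B=O(d^3)$. Condition (W) holds for the conjugate normal-inverse-Wishart measure, and also when the mean is normal and independent of an inverse Wishart covariance.

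\subsection{Functional classes}

We first describe the factors. Fix $0<s\le\beta$, an integer $k>\beta$ and $L\ge3$. For $\psi$ on $\R^r$ let $\Delta^i_h\psi(y)=\psi(y+he_i)-\psi(y)$. For nonempty $\cI\subset\{1,\dots,r\}$ and $t\in(0,\infty)^{\cI}$ put
\[
\omega_\cI(\psi,t)=\sup_{|h_{il}|\le t_i}\Big\|\prod_{i\in\cI}\prod_{l=1}^k\Delta^i_{h_{il}}\psi\Big\|_\infty .
\]
Let $\cH(s,\beta,L)$ be the set of continuous $\psi$ such that, for all $\cI$, $i$ and $t$,
\begin{equation}\label{H}
1\le\psi\le L,\qquad \omega_\cI(\psi,t)\le L\prod_{i\in\cI}t_i^s,\qquad \omega_{\{i\}}(\psi,t)\le Lt^\beta .
\end{equation}
So $s$ is the dominating mixed smoothness and $\beta$ the ordinary smoothness. The last condition is redundant when $\beta=s$. For a H\"older function, $\omega_\cI(\psi,t)\le C\|\psi\|_{C^\beta}\min_{i\in\cI}(t_i\wedge1)^\beta$. Bounding the minimum by a geometric mean gives
\begin{equation}\label{embed}
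\psi\ge1,\quad\|\psi\|_{C^\beta(\R^r)}\le L\quad\Longrightarrow\quad\psi\in\cH(\beta/r,\beta,CL)\cap\cH(\beta/r,\beta/r,CL).
\end{equation}

An \emph{elementary function} on $\R^D$, with constants $(s,\beta,L,T)$, is a function
\begin{equation}\label{elem}
p(x)=\gamma\,g_\theta(x)\prod_{m=1}^M\psi_m(A_mx),\qquad\psi_m\in\cH(s,\beta,L),\quad A_m\in\R^{r\times D},
\end{equation}
where $\gamma\ge0$, $g_\theta$ is a normal density with $\sz\theta\le T$, and each coordinate of $A_mx$ has variance at most $1$ under $g_\theta$. The last requirement is only a normalization. We call $p$ \emph{axis-parallel} if $\Lambda$ is diagonal and the rows of the $A_m$ are multiples of coordinate vectors.

To accommodate tails, poles and boundaries we take short sums of elementary functions. Fix $D\ge d$, $M$, $r$, $k$ and $c\ge1$. In the following definitions, $\ell$ should be thought of as $\log n$.
\begin{itemize}
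\item $\cQ(s)$ is the set of marginals, on the first $d$ coordinates, of densities $p$ on $\R^D$ with the following property. For every $\ell\ge3$, $p$ is within $e^{-\ell}$ in $L_1$ of a sum of at most $\ell^c$ elementary functions with constants $(s,s,\ell^c,\exp(\ell^c))$.
\item $\cQ^0(s,\beta)$ is defined in the same way, with constants $(s,\beta,\ell^c,\ell^c)$.
\item $\cQ^+(s)$ is the set of densities of $(Y_1^2,\dots,Y_d^2)$, where $Y$ has a density in $\cQ(s)$ for which the elementary functions can be taken axis-parallel.
\end{itemize}
The next proposition gives concrete conditions for membership. The constants of the class in each conclusion depend only on those in the hypothesis.

\begin{proposition}\label{prop:ex}
Let $p$ be a density on $\R^D$ and $f_0$ its marginal on the first $d$ coordinates.
\begin{enumerate}
\item[(i)] Let $y_i=a_i\cdot x+b_i$, $i\le K$, where $|a_i|=1$, $|b_i|\le c$, and $y_i=x_i$ for $i\le D$. Let each $\tau_i$ be the identity, $\log$ or $\operatorname{arsinh}$. Suppose that for every $\ell\ge3$ there are compact intervals $I_i$, on which $|\tau_i|\le\ell^c$, such that $\Omega=\{x:y_i\in I_i,\ i\le K\}$ has probability at least $1-e^{-\ell}$ and
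\[
\log p(x)=\sum_{m=1}^Mu_m\big((\tau_i(y_i))_{i\in\cI_m}\big)\ \text{ on }\Omega,\qquad|\cI_m|\le r,\quad\|u_m\|_{C^\beta}\le\ell^c .
\]
Then $f_0\in\cQ(\beta/r)$. If $K=D$ and every $\tau_i$ is $\log$, then also $f_0\in\cQ^+(\beta/r)$.
\item[(ii)] Suppose that $\log p(x)=\sum_{m=1}^Mu_m(A_mx)$ on $\R^D$, where the $r$ rows of $A_m$ have norm at most $1$ and $\|u_m\|_{C^\beta([-R,R]^r)}\le R^c$ for $R\ge2$. Suppose also that $\int_{|x|>\ell^c}p\le e^{-\ell}$ for $\ell\ge3$. Then $f_0\in\cQ^0(\beta/r,\beta)$.
\end{enumerate}
\end{proposition}

Proposition~\ref{prop:ex} is proved in Appendix~\ref{app:C}.

\begin{remark}\upshape
\begin{enumerate}
\item With $K=D$, part (i) describes Markov random fields with cliques of size at most $r$ and Bayesian networks with at most $r-1$ parents per node. There are $D-d$ hidden nodes. The densities on a cube considered in \cite{KKOC,FGL} are the case $D=d$ with $\tau_i$ the identity and $\Omega$ fixed.
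\item With $K>D$ and $r=1$, it describes projection pursuit densities and independent component analysis. Noisy and overcomplete versions are obtained by treating the sources as hidden variables.
\item The choice $\tau_i=\log$ allows factors such as $y^a$ with $a$ of either sign, $e^{-y^{\pm b}}$ and $(1+y^2)^{-a}$. In particular the Weibull, Fr\'echet and folded Student examples of \cite{BR} are covered for every $\beta$. So is the folded Cauchy density, for which \cite{BR} change the kernel. The choice $\tau_i=\operatorname{arsinh}$ allows polynomial tails on both sides.
\item The classes are closed under finite mixtures, after increasing $c$. The argument for \eqref{embed} also applies to a factor with anisotropic smoothness $(\beta_1,\dots,\beta_r)$, and gives $s=(\sum_i1/\beta_i)^{-1}$.
\end{enumerate}
\end{remark}

\subsection{Posterior concentration rates}

\subsubsection{Adaptation to an unknown factorization}

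\begin{theorem}\label{th:main}
Consider the prior \eqref{prior} under Condition (G). For every $s>0$ and all values of $D,M,r,k,c$, there exists $q$ such that the posterior concentrates at rate
\[
n^{-s/(2s+1)}(\log n)^q
\]
over $\cQ(s)$ for the normal kernel, and over $\cQ^+(s)$ for the Gamma kernel. In particular, for the densities of Proposition~\ref{prop:ex}(i) the rate is $n^{-\beta/(2\beta+r)}(\log n)^q$.
\end{theorem}

The exponent cannot be improved. For $r\le d$ and $c$ large, the densities of Proposition~\ref{prop:ex}(i) include a H\"older ball of perturbations of a fixed smooth density on a cube in $r$ coordinates. Over such a ball the minimax rate in $L_1$ and in Hellinger distance is $n^{-\beta/(2\beta+r)}$; see e.g.\ \cite{YB}. Taking $r=1$ shows that $s/(2s+1)$ is the minimax exponent over $\cQ(s)$ and $\cQ^+(s)$.

The power $q$ depends on the constants of the class, including the number of factors, and we have not tried to optimize it. The theorem is a statement about the posterior distribution and says nothing about the cost of sampling from it.

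\subsubsection{The conjugate prior}

The inverse Wishart distribution gives exponentially small mass to thin components. This has a price, but the price does not involve $d$.

\begin{theorem}\label{th:conj}
Under Condition (W), there exists $q$ such that the posterior concentrates over $\cQ^0(s,\beta)$ at rate $n^{-1/(2+1/s+2/\beta)}(\log n)^q$. In particular, for the densities of Proposition~\ref{prop:ex}(ii) the rate is $n^{-\beta/(2\beta+r+2)}(\log n)^q$.
\end{theorem}

For $r=d$ this is the exponent of \cite{CD}.

\subsubsection{Mixtures with a common scale}

By a \emph{common scale prior} we mean either of the following.
\begin{itemize}
\item A normal mixture in which all components share $\Lambda$ and the means are mixed by $DP(\alpha G)$. This is the prior of \cite{STG}.
\item A Gamma mixture in which all components share $(z_1,\dots,z_d)$ and the rates are mixed by $DP(\alpha G)$. For $d=1$ this is the prior of \cite{BR}.
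\end{itemize}
The base measure and the prior on the shared parameter are arbitrary. Define
\begin{equation}\label{fstar}
f_*(x)=\prod_{i=1}^dw(x_i),\qquad w(t)\propto\phi(t)\Big\{1+\sum_{j\ge1}j^{-2}2^{-j\beta}\big(1+\cos(2^jt)\big)\Big\}.
\end{equation}
The function in braces belongs to $C^\beta(\R)$, so $f_*\in\cQ(\beta)\cap\cQ^0(\beta,\beta)$. For the Gamma kernel we replace $f_*$ by its image under the coordinatewise exponential, which belongs to $\cQ^+(\beta)$ by Proposition~\ref{prop:ex}.

\begin{theorem}\label{th:lower}
For every $\beta>0$ and every common scale prior, uniformly over all samples $X^n$,
\[
\Pi\Big(\|f-f_*\|_1\le n^{-\beta/(2\beta+d)}(\log n)^{-2-\beta}\ \Big|\ X^n\Big)\longrightarrow0 .
\]
\end{theorem}

At the same density, Theorems~\ref{th:main} and~\ref{th:conj} give the exponents $\beta/(2\beta+1)$ and $\beta/(2\beta+3)$. The first is better than $\beta/(2\beta+d)$ for all $d\ge2$, and the second for all $d\ge4$.

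\subsubsection{Growing dimension}

So far the dimension and the number of factors were fixed. The next result determines the order of the number of factors that a normal mixture can handle.

\begin{theorem}\label{th:grow}
Consider the prior \eqref{prior} with the normal kernel, in dimension $d=d_n$.
\begin{enumerate}
\item[(i)] Fix $s,r,k,L,c$. Suppose that $G=G_n$ satisfies (G) with $B=n^{o(1)}$, and that $M_n=o(\log n)$. Consider the marginals of all elementary densities, in any dimension $D\ge d_n$, with $M_n$ factors and constants $(s,s,L,n^c)$. Over this class the posterior concentrates at rate $n^{-s/(2s+1)+o(1)}$.
\item[(ii)] For every non-normal density $w$ on $\R$ there is $C_w$ with the following property. If $d_n\ge C_w\log n$ and $f_0=w^{\otimes d_n}$, then $D_H^2(f,f_0)\to2$ in posterior probability, for all base measures and all samples.
\end{enumerate}
\end{theorem}

With the Cauchy--Wishart base measure given above, part (i) applies whenever $d_n=n^{o(1)}$. If $w$ is as in \eqref{fstar}, the density in part (ii) is elementary with $M_n=d_n$ and $r=1$.

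\subsection{Approximation of densities by finite mixtures}

We measure approximation by the part of the error which exceeds a relative tolerance $\epsilon\in(0,1)$:
\[
\cE_\epsilon(p,\tilde p)=\int\big(|\tilde p-p|-\epsilon p\big)_+ .
\]
Equivalently, $\cE_\epsilon(p,\tilde p)\le\delta$ if and only if $|\tilde p-p|\le\epsilon p+v$ for some $v\ge0$ with $\int v\le\delta$. Three properties follow at once. The functional $\cE_\epsilon$ is subadditive over sums of pairs $(p,\tilde p)$. It does not increase under marginalization or under the map $y\mapsto y^2$. It changes by at most $2\|p-p'\|_1+\|\tilde p-\tilde p'\|_1$ when $(p,\tilde p)$ is replaced by $(p',\tilde p')$.

The following proposition is the core of the paper.

\begin{proposition}\label{prop:approx}
Let $p$ be the elementary function \eqref{elem}, with $\theta=(\mu,\Lambda)$ and $\int p\le2$. Let $\epsilon\in(0,1)$ and $\ell\ge M\log L+\log(1/\epsilon)$, and put $Q=(L\ell/M)^M$. There is a positive combination $\tilde p$ of at most $Q^C\epsilon^{-1/s}$ normal densities such that $\cE_\epsilon(p,\tilde p)\le e^{-\ell}$. Their parameters $(\mu',\Lambda')$ satisfy
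\begin{equation}\label{params}
\Lambda\preceq\Lambda'\preceq Q^C\epsilon^{-2/\beta}\Lambda,\qquad|\Lambda^{1/2}(\mu'-\mu)|^2\le C\ell .
\end{equation}
The constant $C$ depends only on $s,\beta,r,k$. If $p$ is axis-parallel, the matrices $\Lambda'$ are diagonal.
\end{proposition}

Note that the dimension $D$ does not appear. For fixed $M$, and $L$ polynomial in $\ell$, the overhead $Q$ is polynomial in $\ell$. For comparison, the constructions in \cite{STG,CD} use about $\epsilon^{-d/\beta}$ components. Rates for multivariate Gamma mixtures with a common rate parameter, under H\"older conditions of order at most one, are given in \cite{Ng}. Proposition~\ref{prop:approx} is proved in Appendix~\ref{app:A}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:conj}}

We use three lemmas. The first transfers Proposition~\ref{prop:approx} to the functional classes.

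\begin{lemma}\label{lem:class}
Let $\ell\ge3$ and $e^{-\ell}\le\epsilon<1$. Let $f_0\in\cQ(s)$ for the normal kernel, or $f_0\in\cQ^+(s)$ for the Gamma kernel. There is a positive combination $\tilde f$ of at most $\ell^C\epsilon^{-1/s}$ kernels, of sizes at most $\exp(\ell^C)$, with $\cE_\epsilon(f_0,\tilde f)\le e^{-\ell}$. The same holds for $f_0\in\cQ^0(s,\beta)$, and then the kernels also satisfy $|\mu|\le\ell^C$ and $\|\Lambda\|\le\ell^C\epsilon^{-2/\beta}$.
\end{lemma}

\begin{proof}
Use the definition of the class at level $2\ell$. Apply Proposition~\ref{prop:approx} to each elementary function, with a large multiple of $\ell$ in place of $\ell$, so that $Q\le\ell^C$. Add the results and take the marginal. By the properties of $\cE_\epsilon$, the error is at most $2e^{-2\ell}+(2\ell)^ce^{-C\ell}\le e^{-\ell}/2$. Taking a marginal of a normal density increases none of $|\mu|$, $\|\Lambda\|$, $\|\Lambda^{-1}\|$. The bounds on the parameters therefore follow from \eqref{params}.

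In the Gamma case each component is a product of univariate normal densities. Apply the map $y\mapsto y^2$, and replace each of the $d$ factors by the combination of Lemma~\ref{lem:gamma}, with accuracy $e^{-C\ell}$. This multiplies the number of components by at most $(C\ell^2)^d$. Since the total mass is at most $3$, it adds at most $e^{-\ell}/2$ to the error.
\end{proof}

The next two lemmas keep track of the dependence on $B$. Their constants depend only on $\alpha$.

\begin{lemma}\label{lem:mass}
Let $n\ge3$ and $n^{-3}\le\epsilon<1/6$. Let $\tilde f$ be a positive combination of $N$ kernels $g_{\theta_j}$, with $\sz{\theta_j}\le T$, such that $\cE_\epsilon(f_0,\tilde f)\le n^{-3}$. Then
\[
-\log\Pi\big(\cE_{6\epsilon}(f_0,f)\le n^{-2}\big)\le CB^3N\log^2(nNT)
\]
under (G). Under (W) the same holds after adding $CB\sum_j(1+|\mu_j|^2)(1+\|\Lambda_j\|)$ to the right-hand side.
\end{lemma}

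\begin{lemma}\label{lem:rate}
Assume \eqref{moment} with $B\le n$, and let $n\ge3$. Suppose that $\epsilon\le1/4$, $n\epsilon^2\ge\log n$ and $\Pi(\cE_\epsilon(f_0,f)\le n^{-2})\ge e^{-n\epsilon^2}$. Then
\[
E_{f_0}\Pi\big(D_H(f,f_0)>CB^2\epsilon\sqrt{\log n}\mid X^n\big)\le Cn^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:conj}]
Take $\ell=3\log n$. For Theorem~\ref{th:main} take $\epsilon=n^{-s/(2s+1)}$, so that $\epsilon^{-1/s}=n\epsilon^2$. For Theorem~\ref{th:conj} take $\epsilon=n^{-1/(2+1/s+2/\beta)}$, so that $\epsilon^{-1/s-2/\beta}=n\epsilon^2$. In both cases Lemmas~\ref{lem:class} and~\ref{lem:mass} give
\[
-\log\Pi\big(\cE_{6\epsilon}(f_0,f)\le n^{-2}\big)\le(\log n)^Cn\epsilon^2
\]
for large $n$, uniformly over the class. Since $\cE_\epsilon$ decreases in $\epsilon$, Lemma~\ref{lem:rate} applies with $\epsilon(\log n)^C$ in place of $\epsilon$.
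\end{proof}

\subsection{Proof of Lemma \ref{lem:mass}}

We use the stick-breaking representation $P=\sum_j\pi_j\delta_{\vartheta_j}$, where $\pi_j=V_j\prod_{i<j}(1-V_i)$, $V_j\sim\mathrm{Beta}(1,\alpha)$ and $\vartheta_j\sim G$, all independent.

We have $|\int\tilde f-1|\le2\epsilon\le1/2$. Hence the density $\bar f=\tilde f/\int\tilde f=\sum_{j\le N}p_jg_{\theta_j}$ satisfies $\cE_{6\epsilon}(f_0,\bar f)\le2n^{-3}$. It suffices to bound from below the probability that $\|f_P-\bar f\|_1\le n^{-3}$.

Write $p_j=v_j\prod_{i<j}(1-v_i)$ with $v_j\in[0,1]$, and consider the event
\[
|V_j-v_j|\le\frac1{4n^3N^2},\qquad|\vartheta_j-\theta_j|\le\frac1{8n^3T^2},\qquad j\le N .
\]
On this event $\sum_{j>N}\pi_j\le\sum_{j\le N}|\pi_j-p_j|\le n^{-3}/4$ and $\sz{\vartheta_j}\le2T$. Lemma~\ref{lem:lip} then gives $\|f_P-\bar f\|_1\le n^{-3}$.

The $\mathrm{Beta}(1,\alpha)$ law gives mass at least $(\alpha\wedge1)u^{\alpha\vee1}$ to any subinterval of $[0,1]$ of length $u$. So the conditions on the $V_j$ have probability at least $e^{-CN\log(nN)}$. The ball for $\vartheta_j$ has volume at least $\exp(-Cd^2\log(dnT))$. Multiplying by the lower bound for $G'$ on this ball, and using $d\le B$, proves the lemma. \qed

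\subsection{Proof of Lemma \ref{lem:rate}}

\noindent\underline{1. The denominator.} Fix a density $f$ with $\cE_\epsilon(f_0,f)\le n^{-2}$ and let $A=\{|f-f_0|\le2\epsilon f_0\}$. On $A^c$ we have $\epsilon f_0\le|f-f_0|/2\le|f-f_0|-\epsilon f_0$. Therefore $\int_{A^c}f_0\le n^{-2}/\epsilon\le n^{-3/2}$ and $\int_{A^c}|f-f_0|\le2n^{-2}$. Since $f\ge f_0/2$ on $A$,
\[
\int_A\frac{f_0^2}f=\int_A\frac{(f_0-f)^2}f+\int_Af_0+\int_A(f_0-f)\le8\epsilon^2+1+2n^{-2}\le1+10\epsilon^2 .
\]
By Markov's inequality on the event that all $X_i$ lie in $A$,
\[
P_{f_0}\Big(\prod_{i}\frac f{f_0}(X_i)<e^{-11n\epsilon^2}\Big)\le n^{-1/2}+e^{-n\epsilon^2}\le2n^{-1/2}.
\]
Integrate over the prior restricted to such $f$ and use Markov's inequality again. Outside an event of probability $4n^{-1/2}$, we obtain
\begin{equation}\label{denom}
\int\prod_i\frac f{f_0}(X_i)\,d\Pi(f)\ge\tfrac12e^{-12n\epsilon^2}.
\end{equation}

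\noindent\underline{2. The sieve.} Let $H=\lceil(14+2\alpha)n\epsilon^2\rceil$ and
\[
\mathcal F_n=\Big\{f_P:\ \sum_{j>H}\pi_j\le1/n,\quad\sum_{j\le H}\log\sz{\vartheta_j}\le2B^2H\Big\}.
\]
We have $E(1-V_1)^{2\alpha}=1/3$. Markov's inequality and \eqref{moment} give
\[
\Pi(\mathcal F_n^c)\le n^{2\alpha}3^{-H}+e^{-BH}\le2e^{-14n\epsilon^2}.
\]
On $\mathcal F_n$, the positive integers $t_j=\lceil\log\sz{\vartheta_j}\rceil$, $j\le H$, have sum at most $3B^2H$. There are at most $2^{3B^2H}$ such sequences. By Lemma~\ref{lem:lip}, the kernels of size at most $e^t$ have a $1/n$-net in $L_1$ with at most $(5dne^{3t})^{2d^2}$ elements. The simplex of $H$ weights has a $1/n$-net with at most $(3n)^H$ elements. Hence $\mathcal F_n$ has a $4/n$-net in $L_1$, made of densities, whose cardinality $\mathcal N$ satisfies
\[
\log\mathcal N\le CB^4H\log n .
\]
This is also a $2\epsilon$-net for $D_H$.

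\medskip
\noindent\underline{3. Tests.} We use the tests of Le Cam and Birg\'e \cite[Section 7]{GGV}. If $D_H(f_0,f_1)\ge\rho/2$, there is a test whose error probabilities under $f_0$, and under every $f$ with $D_H(f,f_1)\le\rho/4$, are at most $e^{-c_0n\rho^2}$, where $c_0>0$ is universal. Let $\rho=C_1B^2\epsilon\sqrt{\log n}$ and take the maximum of these tests over the points $f_1$ of the net with $D_H(f_0,f_1)\ge\rho/2$. With \eqref{denom},
\[
E_{f_0}\Pi(D_H(f,f_0)>\rho\mid X^n)\le4n^{-1/2}+\mathcal Ne^{-c_0n\rho^2}+2e^{12n\epsilon^2}\big(e^{-c_0n\rho^2}+2e^{-14n\epsilon^2}\big).
\]
This is at most $Cn^{-1/2}$ if $C_1$ is large. \qed

\subsection{Proof of Theorem \ref{th:lower}}

In the Gamma case we work with the coordinatewise logarithm of the data, which preserves $L_1$ distances. In both cases $f$ is then a location mixture of a kernel $\kappa$, which is either normal or a product of log-Gamma densities. We centre $\kappa$ at its mean. Put $\rho=n^{-\beta/(2\beta+d)}(\log n)^{-2-\beta}$.

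Condition on the data, on $\kappa$ and on the latent locations $\mu_1,\dots,\mu_n$ of the observations. The mixing measure is then a Dirichlet process with parameter $\alpha G+\sum_i\delta_{\mu_i}$ \cite{Ant,Lo}. With $\kappa_i=\kappa(\cdot-\mu_i)$, this means that
\begin{equation}\label{post}
f=\frac{W_0f'+\sum_{i=1}^nW_i\kappa_i}{W_0+\sum_{i=1}^nW_i},
\end{equation}
where $f'$ is a random density, $W_0\sim\mathrm{Gamma}(\alpha,1)$, and the $W_i$, $i\ge1$, are independent standard exponential variables. Expectations below refer to this conditional law. No bound will depend on the conditioning variables.

Let $F=n^{-1}\sum_{i\ge1}W_i\kappa_i$ and $Y=\|F-f_*\|_1$. Then $E\|f-F\|_1\le2\alpha/n+n^{-1/2}$, and $\operatorname{Var}Y\le1/n$ by the Efron--Stein inequality. Since $\sqrt n\rho\to\infty$, it suffices to prove that $EY>3\rho$ for large $n$. Suppose instead that $EY\le3\rho$, and let $\bar F=EF$. Then
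\begin{equation}\label{contra}
\|\bar F-f_*\|_1\le3\rho,\qquad E\|F-\bar F\|_1\le6\rho .
\end{equation}

\noindent\underline{1. The kernel is narrow in every direction.} All terms in the Fourier transform of $w$ are nonnegative, so $\hat w(2^j)\ge c_1j^{-2}2^{-j\beta}$ for some $c_1>0$. Let $\xi=2^j$ for the largest $j$ such that this lower bound is at least $4\rho$. Then $\xi^{-1}\le C(\rho\log^2n)^{1/\beta}$. The Fourier transform of $\bar F$ is bounded in modulus by $|\hat\kappa|$. So \eqref{contra} gives $|\hat\kappa(\xi e_i)|\ge\rho$ for every $i\le d$.

For the normal kernel, it follows that each marginal variance of $\kappa$ is at most $2\xi^{-2}\log(1/\rho)$. For a log-Gamma marginal with shape $z$, the modulus of the Fourier transform is
\begin{equation}\label{gammaprod}
\frac{|\Gamma(z+\mathrm i\xi)|}{\Gamma(z)}=\prod_{l\ge0}\Big(1+\frac{\xi^2}{(z+l)^2}\Big)^{-1/2}.
\end{equation}
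This increases with $z$, and it is at most $e^{-\xi^2/(4z)}$ for $z\ge\xi$. Since $e^{-\xi/4}<\rho$ for large $n$, we must have $z\ge\xi$, and then $z\ge\xi^2/(4\log(1/\rho))$. The variance is $\sum_l(z+l)^{-2}\le2/z$. In both cases
\[
\int|x|^2\kappa(x)\,dx\le h^2/2,\qquad h=C\rho^{1/\beta}(\log n)^{2/\beta+1/2}.
\]

\noindent\underline{2. A narrow kernel makes the posterior noisy.} Tile $\R^d$ by cubes $U$ of side $h$. Let $U^*$ be the concentric cube of side $3h$, and $n_U$ the number of $\mu_i$ in $U$. By Chebyshev's inequality, $\int_{U^*}\kappa_i\ge1/2$ when $\mu_i\in U$.

The fourth moment of $\sum_ia_i(W_i-1)$ is at most $9(\sum a_i^2)^2$. By H\"older's inequality, its first absolute moment is at least $(\sum a_i^2)^{1/2}/3$. Combining this with Minkowski's inequality on each $U^*$,
\begin{equation}\label{noise}
6\rho\ge\frac1{3n}\int\Big(\sum_i\kappa_i^2\Big)^{1/2}\ge\frac1{6\cdot3^dn}\sum_U\sqrt{n_U}.
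\end{equation}
On the other hand $n_U\le2n\int_{U^*}\bar F\le a+2n\delta_U$, where $a=2n(3h)^d\|f_*\|_\infty$ and $\delta_U=\int_{U^*}|\bar F-f_*|$. By \eqref{contra}, $\sum_U\delta_U\le3^{d+1}\rho$. Hence, for large $n$,
\[
\sum_U\sqrt{n_U}\ge\sum_U\frac{n_U\wedge a}{\sqrt a}\ge\sum_U\frac{n_U-2n\delta_U}{\sqrt a}\ge\frac n{2\sqrt a}.
\]
With \eqref{noise}, this shows that $n\rho^2h^d$ is bounded away from $0$. But
\[
n\rho^2h^d=C(\log n)^{d(2/\beta+1/2)-(2+\beta)(2+d/\beta)}\longrightarrow0,
\]
which is a contradiction. \qed

\subsection{Proof of Theorem \ref{th:grow}}

(i) Apply Proposition~\ref{prop:approx} with $\beta=s$, $\ell=3\log n$ and $\epsilon=n^{-s/(2s+1)}$, and take the marginal. Since $M_n/\ell\to0$,
\[
\log Q=\ell\,\frac{M_n}\ell\log\frac{L\ell}{M_n}=o(\log n).
\]
We obtain at most $n^{o(1)}n\epsilon^2$ components, of sizes at most $n^C$. As $B=n^{o(1)}$, Lemmas~\ref{lem:mass} and~\ref{lem:rate} give the rate $n^{o(1)}\epsilon$.

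(ii) Let $\varrho$ be the supremum of $\int\sqrt{wg}$ over univariate normal densities $g$. Then $\varrho<1$, because an $L_1$ limit of normal densities is normal. A normal density $g_\theta$ on $\R^d$ is a product of univariate normal conditional densities. Integrating out $x_d,\dots,x_1$ in turn gives $\int\sqrt{f_0g_\theta}\le\varrho^d$.

As in \eqref{post}, a posterior draw has the form $f=\pi_0f'+\sum_{i=1}^n\pi_ig_{\theta_i}$, with $E\pi_0=\alpha/(\alpha+n)$. Therefore
\[
\int\sqrt{f_0f}\le\sqrt{\pi_0}+\varrho^d\sum_{i=1}^n\sqrt{\pi_i}\le\sqrt{\pi_0}+\sqrt n\,\varrho^d .
\]
This tends to $0$ in posterior probability when $d\ge\log n/\log(1/\varrho)$. \qed

\appendix

\section{Proof of Proposition \ref{prop:approx} and related lemmas}\label{app:A}

In this appendix $C$ depends only on $s,\beta,r,k$. For a multi-index $\bj$ of any length, write
\[
|\bj|=\sum_ij_i,\qquad[\bj]=\max\big(s|\bj|,\ \beta\max_ij_i\big).
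\]

\subsection{An exact positive expansion}

\begin{lemma}\label{lem:exp}
There is $\sigma\in[L^{-C},1]$ such that, with $\sigma_j=\sigma2^{-j}$, every $\psi\in\cH(s,\beta,L)$ can be written as
\[
\psi(y)=\sum_{\bj\in\N^r}\int\prod_{i=1}^r\phi_{\sigma_{j_i}}(y_i-u_i)\,w_\bj(u)\,du,\qquad0\le w_\bj\le CL\,2^{-[\bj]} .
\]
\end{lemma}

\begin{proof}
Let $\sigma\in(0,1]$ be arbitrary for now.

\medskip
\noindent\underline{1. A signed expansion.} Let $K_j$ be convolution with $\phi_{\sigma_j}$ in one variable, so that $K_{j-1}=K_j^4$. Put $S_j=I-(I-K_j)^k$. Then $S_0=K_0V_0$ and $S_j-S_{j-1}=K_jV_j$ for $j\ge1$, where
\[
V_0=\sum_{l=0}^{k-1}(I-K_0)^l,\qquad V_j=R(K_j)(I-K_j)^k,\qquad R(u)=\frac{(1+u+u^2+u^3)^k-1}u .
\]
Since $R$ is a polynomial, $V_0$ and $R(K_j)$ have norm at most $4^k$ on $L_\infty$.

A superscript $i$ will indicate action on the $i$th variable; all these operators commute. Put $K_\bj=\prod_iK^i_{j_i}$ and $V_\bj=\prod_iV^i_{j_i}$. With independent standard normal variables $Z_l$,
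\[
(I-K^i_j)^k=(-1)^kE\prod_{l=1}^k\Delta^i_{\sigma_jZ_l}.
\]
For $\bj\ne0$, apply the second condition in \eqref{H} with $\cI=\{i:j_i\ge1\}$, and the third with an index $i$ for which $j_i$ is largest. This gives
\begin{equation}\label{cj}
c_\bj:=\|V_\bj\psi\|_\infty\le CL\sigma^s2^{-[\bj]} .
\end{equation}
Also $\|\psi-S^i_J\psi\|_\infty\to0$ as $J\to\infty$. Hence $\sum_{\max\bj\le J}K_\bj V_\bj\psi=\prod_iS_J^i\psi$ converges uniformly to $\psi$, and
\[
\psi=\sum_\bj K_\bj V_\bj\psi .
\]

\noindent\underline{2. The coarsest term.} The same expansion in the single variable $i$, with $\sigma=1$, writes $\psi$ as a sum over $j$ of functions bounded by $CL2^{-js}$, with Lipschitz constants at most $CL2^{j-js}$ in that variable. With $s'=\min(s/2,1)$, it follows that
\[
\|\Delta_h^i\psi\|_\infty\le CL\sum_j2^{-js}\min(1,2^j|h|)\le CL|h|^{s'} .
\]
Returning to a general $\sigma$, we get $\|(I-K_0^i)\psi\|_\infty\le CL\sigma^{s'}$. Each term in the expansion of $V_{\mathbf 0}-I$ contains a factor $I-K_0^i$. So $V_{\mathbf 0}\psi\ge1-CL\sigma^{s'}$.

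\medskip
\noindent\underline{3. Positivity.} The operators $K_\bj$ preserve constants. We may therefore move a constant from the coarsest level to each of the others:
\[
w_\bj=V_\bj\psi+c_\bj\quad(\bj\ne0),\qquad w_{\mathbf 0}=V_{\mathbf 0}\psi-\sum_{\bj\ne0}c_\bj .
\]
We still have $\psi=\sum_\bj K_\bj w_\bj$, and $0\le w_\bj\le2c_\bj$ for $\bj\ne0$. By \eqref{cj} and Step 2, $1-CL\sigma^{s'}\le w_{\mathbf 0}\le CL$. The lower bound is nonnegative for $\sigma=L^{-C'}$ with $C'$ large.
\end{proof}

\subsection{Construction of the discrete approximation}

The following lemma is a form of the moment matching argument of \cite{GV01}, with the $\chi^2$ bound of \cite{WY}. We write $|\nu|$ for the total mass of $\nu$.

\begin{lemma}\label{lem:disc}
Let $\nu$ be a finite measure carried by a compact subset of a ball of radius $R$ in $\R^D$, where $R^2\ge D$. There is a measure $\nu'$ on the same compact set, with the same mass and at most $(30R^2/D)^D$ atoms, such that $\|\phi*(\nu-\nu')\|_1\le|\nu|e^{-R^2}$.
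\end{lemma}

\begin{proof}
Centre the ball at $0$ and let $t=\lceil8R^2\rceil$. By Carath\'eodory's theorem there is $\nu'$, with at most $\binom{D+t}D\le(30R^2/D)^D$ atoms, which has the same moments as $\nu$ up to degree $t$. Put $\delta=\nu-\nu'$. By the Cauchy--Schwarz inequality,
\[
\|\phi*\delta\|_1^2\le\int\frac{(\phi*\delta)^2}\phi=\iint e^{u\cdot v}\,d\delta(u)\,d\delta(v)\le4|\nu|^2\sum_{l>t}\frac{R^{2l}}{l!}\le4|\nu|^2e^{eR^2-t}.
\]
This is at most $|\nu|^2e^{-2R^2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}

The change of variables $x\mapsto\Lambda^{1/2}(x-\mu)$ reduces the problem to $g_\theta=\phi$, since $\cH(s,\beta,L)$ is translation invariant. The rows $a_1,\dots,a_{rM}$ of the matrices $A_m$ then have norm at most $1$, and $\gamma\le\int p\le2$. On the orthogonal complement of their span, $p$ has a standard normal factor, which we keep as it is. We may therefore assume that $D\le rM$. Since $L\ge3$, we have $\ell\ge M$ and $M\le\log Q\le2\ell$.

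\medskip
\noindent\underline{1. Expansion.} Apply Lemma~\ref{lem:exp} to each factor and multiply out. This gives $p=\sum_{\bj\in\N^{rM}}p_\bj$, where
\[
p_\bj(x)=\gamma\phi(x)\int\prod_{i=1}^{rM}\phi_{\sigma_{j_i}}(a_i\cdot x-u_i)\,w_\bj(u)\,du
\]
and $w_\bj$ is the tensor product of the $M$ corresponding weight functions. Since $[\cdot]$ is subadditive under concatenation, $0\le w_\bj\le(CL)^M2^{-[\bj]}$. As all $\psi_m\ge1$,
\begin{equation}\label{pj}
0\le p_\bj\le Q^C2^{-[\bj]}\gamma\phi\le Q^C2^{-[\bj]}p .
\end{equation}
For each $u$, the integrand times $\phi(x)$ is a multiple of a normal density in $x$, with precision matrix
\[
\Lambda_\bj=I+\sum_{i=1}^{rM}\sigma_{j_i}^{-2}a_ia_i^{\top}.
\]
This matrix does not depend on $u$. So $p_\bj=\int g_{(v,\Lambda_\bj)}\,d\nu_\bj(v)$ for a positive measure $\nu_\bj$ on $\R^D$, and $\sum_\bj|\nu_\bj|\le2$. In the axis-parallel case $\Lambda_\bj$ is diagonal.

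\medskip
\noindent\underline{2. Truncation.} Let $\eta=M/(2\ell)\le1/2$. Then
\[
Z:=\sum_\bj2^{-\eta[\bj]}\le(1-2^{-\eta s})^{-rM}\le(C\ell/M)^{rM}\le Q^C .
\]
By \eqref{pj}, $\sum_{[\bj]>J}p_\bj\le Q^{C_1}2^{-(1-\eta)J}p$ for every $J$. Define $J$ by $2^{(1-\eta)J}=Q^{C_1}/\epsilon$, so that
\begin{equation}\label{trunc}
0\le p-\sum_{[\bj]\le J}p_\bj\le\epsilon p .
\end{equation}
We have $J\le C\ell$, hence $2^{\eta J}\le e^{CM}\le Q^C$ and $2^J\le Q^C/\epsilon$. The number of retained indices is at most $2^{\eta J}Z\le Q^C$.

For a retained index, $|\bj|\le J/s$ and $\max_ij_i\le J/\beta$. The matrix $\Lambda_\bj$ has the same determinant as the $rM\times rM$ matrix $I+(a_i\cdot a_{i'}/\sigma_{j_i}\sigma_{j_{i'}})_{i,i'}$. Hadamard's inequality therefore gives
\begin{equation}\label{det}
\sqrt{\det\Lambda_\bj}\le\prod_i(1+\sigma_{j_i}^{-2})^{1/2}\le(\sqrt2/\sigma)^{rM}2^{|\bj|}\le Q^C\epsilon^{-1/s}.
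\end{equation}
Moreover $\|\Lambda_\bj\|\le1+rM\sigma^{-2}2^{2J/\beta}\le Q^C\epsilon^{-2/\beta}$.

\medskip
\noindent\underline{3. Discretization.} Let $R^2=C_2\ell$, with $C_2\ge r$. A normal law centred at $v$ gives mass at least $1/2$ to $\{|x|\ge|v|\}$. By \eqref{pj},
\[
\nu_\bj(|v|>R)\le2\int_{|x|>R}p_\bj\le Q^C2^{D/2}e^{-R^2/4}.
\]
Discard this part of $\nu_\bj$.

Choose a maximal set of points of the ball $\{|v|\le R\}$ whose mutual distances exceed $R$ in the norm $|\Lambda_\bj^{1/2}\cdot|$. The ellipsoids of radius $R/2$ around them are disjoint. They lie in $\{|v|\le3R/2\}$ because $\Lambda_\bj\succeq I$. Comparing volumes, the ball is covered by at most $3^D\sqrt{\det\Lambda_\bj}$ ellipsoids of radius $R$.

Split $\nu_\bj$ accordingly, and apply Lemma~\ref{lem:disc} to each part in the coordinates $\Lambda_\bj^{1/2}x$. Since $D\le rM\le R^2$, each part is replaced by at most
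\[
(30R^2/D)^D\le\big(30R^2/(rM)\big)^{rM}\le Q^C
\]
atoms, all in $\{|v|\le R\}$.

Let $\tilde p$ be the sum of the resulting mixtures over the retained indices. By \eqref{det} it has at most $Q^C\epsilon^{-1/s}$ components, and they satisfy \eqref{params}. Its $L_1$ distance to $\sum_{[\bj]\le J}p_\bj$ is at most $Q^{C_3}e^{-R^2/4}+2e^{-R^2}$, where $C_3$ does not depend on $C_2$. Since $\log Q\le2\ell$, this is at most $e^{-\ell}$ for $C_2$ large. Together with \eqref{trunc}, this proves the proposition. \qed

\section{Some technical lemmas}\label{app:B}

\begin{lemma}\label{lem:lip}
For both kernels and $T\ge e$, the set $\Theta_T=\{\theta:\sz\theta\le T\}$ is convex and lies in the Euclidean ball of radius $\sqrt{2d}\,T$. For $\theta,\theta'\in\Theta_T$ we have $\|g_\theta-g_{\theta'}\|_1\le T^2|\theta-\theta'|$.
\end{lemma}

\begin{proof}
The first two claims are immediate. By the Cauchy--Schwarz inequality, the derivative of $g_\theta$ in a unit direction has $L_1$ norm at most $\|I(\theta)\|^{1/2}$, where $I(\theta)$ is the Fisher information. For the normal kernel, $\|I(\theta)\|\le\max(\|\Lambda\|,\|\Lambda^{-1}\|^2/2)$. For the Gamma kernel, $I(\theta)$ is block diagonal, and the trace of each block is $(\log\Gamma)''(z)+z/\lambda^2\le T+T^2+T^3$. In both cases $\|I(\theta)\|\le T^4$.
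\end{proof}

\begin{lemma}\label{lem:gamma}
Let $Y$ be a univariate normal variable whose parameter has size at most $T$, and let $\ell\ge3$. The density of $Y^2$ is within $e^{-\ell}$ in $L_1$ of a positive combination, of mass at most $1$, of at most $C\ell^2$ Gamma densities of sizes at most $(T\ell)^C$. The constant $C$ is universal.
\end{lemma}

\begin{proof}
Let $Y\sim N(\mu,\sigma^2)$, and let $\gamma_z$ be the Gamma density with shape $z$ and rate $1/(2\sigma^2)$. By the series for the noncentral $\chi^2$ law, $Y^2$ has density $E\gamma_{Z+1/2}$, where $Z$ is Poisson with mean $a=\mu^2/(2\sigma^2)$. Chernoff's bound gives $P(|\sqrt Z-\sqrt a|\ge t)\le2e^{-t^2}$.

Split $\N$ into the blocks $[u^2,(u+1)^2)$, $u\in\N$, and keep those with $|u-\sqrt a|\le\sqrt\ell+3$. The discarded mass is at most $e^{-\ell}/2$. Blocks with $u<18$ contain boundedly many points and are left unchanged.

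On a block with $u\ge18$, write the shape as $z=u^2+3u\zeta$ with $\zeta\in[0,1]$. For complex $\zeta$ with $|\zeta|\le3$ we have $\Re z\ge u^2/2$ and $|\Im z|\le9u$. By the identity \eqref{gammaprod},
\[
\|\gamma_z\|_1=\Gamma(\Re z)/|\Gamma(z)|\le\exp\{(\Im z)^2/\Re z\}\le e^{162}.
\]
By Cauchy's formula, the $l$th Taylor coefficient of $\gamma_z$ in $\zeta$ has $L_1$ norm at most $e^{162}3^{-l}$. Replace the law of $\zeta$ on the block by a measure on $[0,1]$ with $C\ell$ atoms and the same moments of orders $0,\dots,C\ell-1$. If $C$ is large, the total error over all blocks is at most $e^{-\ell}/2$. All shapes used lie between $1/2$ and $C(a+\ell)$.
\end{proof}

\begin{lemma}\label{lem:window}
For $\ell\ge3$ there is a positive combination $\chi$ of at most $C\ell^4$ normal densities on $\R$, with means in $[0,1]$ and standard deviations in $[e^{-C\ell},1]$, such that $\|\chi-\1_{[0,1]}\|_1\le e^{-\ell}$ and $\|\chi\|_\infty\le C\ell^2$. The constant $C$ is universal.
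\end{lemma}

\begin{proof}
Let $J=\lceil C_1\ell\rceil$, $\sigma_j=2^{-j}$ and $I_j=[J\sigma_j,1-J\sigma_j]$, which is empty if $J\sigma_j>1/2$. These intervals increase with $j$, and $I_{-1}=I_0=\emptyset$. Since $\sigma_{j-1}^2=\sigma_j^2+3\sigma_j^2$, telescoping gives
\[
\phi_{\sigma_J}*\1_{I_J}=\sum_{j=1}^J\phi_{\sigma_j}*v_j,\qquad v_j=\1_{I_j}-\phi_{\sqrt3\sigma_j}*\1_{I_{j-1}} .
\]
The left-hand side is within $(2J+2)2^{-J}$ of $\1_{[0,1]}$ in $L_1$.

Let $w_j=v_j\1_{I_j\setminus I_{j-2}}$, which takes values in $[0,1]$. The distance from $I_{j-1}$ to $I_j^c$, and that from $I_{j-2}$ to $I_{j-1}^c$, are both at least $J\sigma_j$. Hence $\|v_j-w_j\|_1\le2e^{-J^2/6}$.

The support of $w_j$ is covered by at most $6J$ subintervals of $[0,1]$ of length at most $\sigma_j$. On each of them apply Lemma~\ref{lem:disc} to the measure $w_j(u)\,du$, in units of $\sigma_j$ and with $R=J$. Each subinterval produces at most $30J^2$ components and an error at most $e^{-J^2}$. It carries mass at most $\sigma_j$, so it contributes at most $1$ to the supremum norm. The sum $\chi$ of these mixtures has the required properties if $C_1$ is large.
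\end{proof}

\section{Examples of densities in the functional classes}\label{app:C}

Here we prove Proposition~\ref{prop:ex}. The constant $C$ depends on the constants in its hypotheses. It suffices to obtain an $L_1$ error $Ce^{-\ell}$, since $\ell$ can then be replaced by a fixed multiple. Let $\zeta:\R\to[-2,2]$ be a smooth function, equal to the identity on $[-1,1]$ and locally constant outside a compact set.

\subsection{Proof of part (i)}

We use the following observation. For each $i$, some coordinate of $a_i$ has modulus at least $D^{-1/2}$. So $y_i$ and $D-1$ of the variables $y_1,\dots,y_D$ form a coordinate system whose Jacobian has modulus at least $D^{-1/2}$.

On $\Omega$ we have $p\le\exp(M\ell^c)$ and $|y_i|\le\exp(\ell^c)$. As $\Omega$ has probability at least $1/2$, the observation shows that each $I_i$ has length at least $\exp(-\ell^C)$.

\medskip
\noindent\underline{1. Localization.} Let $\eta=\ell^{-C_1}$. Cut each $I_i$ into at most $\ell^C$ intervals whose images under $\tau_i$ have equal length, at most $\eta$. Since $|\log\tau_i'|\le\ell^c$ on $I_i$, their lengths lie in $[\exp(-\ell^C),\exp(\ell^C)]$. This divides $\Omega$ into at most $\ell^C$ cells, each of the form
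\[
\{x:\ t_i\in[0,1],\ i\le K\},\qquad t_i=(y_i-\alpha_i)/v_i .
\]
For each of the three functions $\tau$, the function $1/\tau'$ is $1$-Lipschitz and $|\tau^{(l)}|\le C_l(\tau')^l$. By the mean value theorem, $v_i\tau_i'\le\eta$ at some point of $[\alpha_i,\alpha_i+v_i]$. For $\eta\le1/6$ it follows that $\tau_i$ is defined on $[\alpha_i-2v_i,\alpha_i+2v_i]$ and that $v_i\tau_i'\le2\eta$ there. So the map $t\mapsto\tau_i(\alpha_i+v_i\zeta(t))$ has oscillation and first $k$ derivatives bounded by $C\eta$ on $\R$.

Let $\tilde u_m$ be the composition of $u_m$ with these maps. Its H\"older norm is at most $C\ell^c$. Its oscillation is at most $C\ell^c\eta^{\beta\wedge1}$, which is at most $1$ for $C_1$ large. Put $\psi_m=\exp(\tilde u_m-\inf\tilde u_m)$. Then $1\le\psi_m\le e$, and $\psi_m\in\cH(\beta/r,\beta/r,\ell^C)$ by \eqref{embed}. On the cell,
\[
p=\gamma\prod_m\psi_m\big((t_i)_{i\in\cI_m}\big),\qquad\gamma\le\exp(M\ell^c).
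\]

\noindent\underline{2. Smoothing the boundary.} Replace the indicator $\prod_i\1_{[0,1]}(t_i)$ of the cell by $\prod_i\chi(t_i)$, where $\chi$ is given by Lemma~\ref{lem:window} at level $\ell'=\ell^{C_2}$. Change one factor at a time, and integrate in the coordinate system of the observation above. The $L_1$ error is at most
\[
C\gamma\,(\max_iv_i)^D\,(C\ell'^2)^Ke^{-\ell'} .
\]
For $C_2$ large, the sum of these errors over all cells is at most $e^{-\ell}$.

Now expand $\prod_i\chi(t_i)$. There are at most $\ell^C$ terms. Each is a multiple of a normal density on $\R^D$ with precision matrix $\sum_ia_ia_i^\top/(v_i\sigma_i)^2$, where $e^{-C\ell'}\le\sigma_i\le1$. The $a_i$ include the coordinate vectors, so its size is at most $\exp(\ell^C)$. Under this density $t_i$ has variance at most $\sigma_i^2\le1$. After multiplication by $\gamma\prod_m\psi_m$, each term is therefore an elementary function. This proves that $f_0\in\cQ(\beta/r)$.

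\medskip
\noindent\underline{3. The Gamma case.} When $K=D$, all the elementary functions above are axis-parallel. Suppose in addition that every $\tau_i$ is $\log$, and let $X$ have density $p$. On the image of $\Omega$, the log-density of $Y=(\sqrt{X_1},\dots,\sqrt{X_D})$ is
\[
\sum_mu_m\big((2\log y_i)_{i\in\cI_m}\big)+\sum_{i\le D}\log(2y_i).
\]
Cut off the last $D$ terms smoothly outside $|\log y_i|\le\ell^c$. The density of $Y$ then satisfies the hypothesis of (i), with $M+D$ factors. Hence $f_0\in\cQ^+(\beta/r)$. \qed

\subsection{Proof of part (ii)}

Let $\eta=\ell^{-C_1}$, with $C_1\ge2$, and let $v$ range over the lattice $(\eta/\ell)\mathbb Z^D$. Put $\chi_v(x)=\ell^{-D}\phi((x-v)/\eta)$. By Poisson summation, $\sum_v\chi_v=1+O(e^{-\ell^2})$ uniformly on $\R^D$.

Keep only the points with $|v|\le\ell^c+1$; there are at most $\ell^C$ of them. On $\{|x|\le\ell^c\}$ the other points contribute $O(e^{-\ell^2/4})$ to the sum. Hence $\|p-\sum_v\chi_vp\|_1\le Ce^{-\ell}$, the sum being over the retained points.

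In the term indexed by $v$, replace $p$ by
\[
p_v(x)=\prod_m\exp u_m\Big(A_mv+\eta\ell\,\zeta\big(A_m(x-v)/(\eta\ell)\big)\Big),
\]
where $\zeta$ acts coordinatewise. For $C_1$ large, each exponent has oscillation at most $1$ and, as a function of $A_mx$, H\"older norm at most $\ell^C$. By \eqref{embed}, $\chi_vp_v$ is an elementary function with constants $(\beta/r,\beta,\ell^C,\ell^C)$.

Finally, $p_v=p$ on the ball $\{|x-v|\le\eta\ell\}$, and $e^{-M}p(v)\le p_v\le e^Mp(v)$ everywhere. Since $p$ is a density, this forces $p(v)\le C\eta^{-D}$. Therefore
\[
\|\chi_v(p-p_v)\|_1\le\int_{|x-v|>\eta\ell}\chi_v\,(p+C\eta^{-D})\le Ce^{-\ell^2/4}.
\]
Summing over $v$ gives a total error at most $Ce^{-\ell}$, so $f_0\in\cQ^0(\beta/r,\beta)$. \qed

\end{document}
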